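\documentclass{article}

\usepackage{amssymb,amsfonts,amsmath,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{{\par\addvspace{0.1cm}\noindent \bf Proof. }}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\la{\lambda}
\def\om{\omega}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\Res{\mathrm{R}}
\def\Rl{\mathrm{R}^{\mathrm{loc}}}
\def\Bl{B^{\mathrm{loc}}}
\def\G{\mathcal{G}}
\def\tg{\widetilde g}
\def\wh{\widehat}
\def\ip#1#2{\langle #1,#2\rangle}
\def\dx{dv(x)}
\def\dy{dv(y)}
\def\M{M\"obius }

\begin{document}

\title{Conformal invariance of residues of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an $m$-dimensional compact submanifold $M$ of a Euclidean space, the integral of $|x-y|^z$ over $M\times M$ continues to a meromorphic function of $z$. O'Hara proved that its residue at $z=-2m$ is \M invariant when $M$ is closed or is a compact body.

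We extend this residue and its $\nu$-weighted version to submanifolds of any Riemannian manifold of dimension at least $3$, and prove that both are invariant under all conformal changes of the metric. The density of the first is a pointwise conformal invariant, and the density of the second transforms like a $Q$-curvature. In Euclidean space we obtain the \M invariance of the $\nu$-weighted residue ($m$ even) and energy ($m$ odd) in every codimension, which answers a question of O'Hara.

Next we show that the coefficient of the log term in the volume expansion of an even asymptotically hyperbolic metric is a $\nu$-weighted residue. This expresses the total $Q$-curvature and the Graham-Witten energy as residues in all even dimensions. Finally we prove two conjectures of O'Hara and disprove a third.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $M$ be an $m$-dimensional compact submanifold of $\RR^n$ with volume element $dv$. The integral
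\[
B_M(z)=\iint_{M\times M}|x-y|^z\,\dx\dy
\]
converges for $\Re z>-m$ and continues to a meromorphic function on $\CC$ whose poles are simple. Following O'Hara \cite{OH}, we write $\Res_M(z_0)$ for its {\em residue} at $z_0$, and $E_M(z_0)$ for the constant term of its Laurent series there, the {\em energy}. If $M$ is closed and oriented one can insert the weight $\det(\ip{e_i}{e_k'})$, where $(e_i)$ and $(e_k')$ are positive orthonormal bases of $T_xM$ and $T_yM$. This gives the {\em $\nu$-weighted} quantities $B_{M,\nu}$, $\Res_{M,\nu}$ and $E_{M,\nu}$. This paper is concerned with the symmetry that appears at the scale invariant exponent $z=-2m$.

The subject began with O'Hara's energy of a knot \cite{O1}, whose \M invariance was found by Freedman, He and Wang \cite{FHW}. Brylinski \cite{B} identified it with $B_K(-2)$, and Fuller and Vemuri \cite{FV} carried the analytic continuation over to higher dimensions. O'Hara and Solanes \cite{OS2} proved the \M invariance of $E_M(-2m)$ for closed submanifolds of odd dimension and compact bodies of even dimension. For the opposite parities $B_M$ may have a pole at $-2m$, and the main theorem of \cite{OH} (Theorems 3.2 and 4.2 there) says that $\Res_M(-2m)$ is \M invariant.

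That theorem concerns a flat ambient space and a finite dimensional group. Its obvious Riemannian analogue is false: with the geodesic distance in place of $|x-y|$, the residue at $-8$ of a $4$-manifold is not a conformal invariant (\cite{OH}, Proposition 5.1). In the $\nu$-weighted case even the \M invariance was established only for curves (\cite{OS1,IN}), for surfaces and for boundaries of compact bodies, and the general case was left as a question (\cite{OH}, Proposition 3.8 and the sentence following its proof).

\medskip
We first show that both residues extend to conformal invariants of submanifolds of an arbitrary Riemannian manifold $(N,g)$ of dimension $n\ge3$, in every codimension including $0$. We replace $|x-y|^2$ by the squared length of the geodesic joining $x$ and $y$ in the Fefferman-Graham ambient space, which changes nothing when $N=\RR^n$. If $M$ is closed and $m$ is even, the residues at $-2m$ are integrals of local residues, and under $\wh g=e^{2\om}g$ these satisfy
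\begin{equation}\label{intro_law}
e^{m\om}\,\wh{\Res}^{\rm loc}=\Rl,\qquad
e^{m\om}\,\wh{\Res}^{\rm loc}_\nu=\Rl_\nu+mP\om .
\end{equation}
Here $P$ is a formally self-adjoint differential operator that annihilates the constants, and its principal part is a nonzero multiple of $\Delta^{m/2}$. Hence $\Res_M(-2m)$ and $\Res_{M,\nu}(-2m)$ depend only on the conformal class of $g$. The first assertion remains true when $M$ has a boundary. This is our main result (Theorem \ref{main}), and it contains both invariance theorems of \cite{OH}.

The proof of the second formula in \eqref{intro_law} also shows how the $\nu$-weighted energy changes. In this way we answer O'Hara's question affirmatively, for both parities of $m$ (Corollary \ref{cor_Mobius}).

Conformal invariants of submanifolds have previously been constructed from asymptotically minimal extensions, by Graham and Witten \cite{GW}, Graham and Reichert \cite{GR}, Case, Graham and Kuo \cite{CGK}, and recently Case, Khaitan, Lin, Tyrrell and Yuan \cite{CKLTY}. In particular \cite{CGK} contains an extrinsic $Q$-curvature and conformally covariant operators with principal part $(-\Delta)^j$. For even $m$ the minimal extension is obstructed, and their operators stop at $j=m/2+1$. Operators of all even orders were obtained for hypersurfaces by Gover and Waldron (see \cite{CGK}, Section 1), and it is asked in \cite{CGK} whether they exist in higher codimension. The other poles of our integral give such operators for all $j$ when $n$ is odd, and for $j<n/2$ when $n$ is even (Subsection \ref{subsec_operators}).

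Next we turn to the Graham-Witten energy. For hypersurfaces in $\RR^5$ it was expressed in \cite{OH} by two residues and two curvature integrals. We prove an identity in all even dimensions. Let $g_+$ be an even asymptotically hyperbolic metric with conformal infinity $M$, and let $L$ be the coefficient of the log term in its volume expansion. If the distance between points of $M$ is measured in the cone over $g_+$, then
\[
\Res_{M,\nu}(-2m)=\frac{m\,o_m}{2^m}\,L
\]
(Theorem \ref{thm_anomaly}), where $o_k$ is the volume of the unit $k$-sphere. Thus the Graham-Witten energy is a constant multiple of a single $\nu$-weighted residue, formed with the distance in the cone over the minimal extension. When $M=N$, the $\nu$-weighted invariant of Theorem \ref{main} is a multiple of the integral of Branson's $Q$-curvature (Subsection \ref{subsec_GW}).

Finally we compute the leading terms of the residues of closed submanifolds of $\RR^n$. This proves Conjecture 3.9 of \cite{OH} on the order of differentiation, and the conjecture in Subsection 3.2 there that $\Res_M(-2m)$ is nontrivial for every even $m$ (Subsection \ref{subsec_order}). On the other hand, the conjecture that $E_M(-2m)$ identifies odd dimensional round spheres fails for every odd $m\ge3$ (Subsection \ref{subsec_spheres}).

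\medskip
Several of the ingredients are known. The ambient geodesic distance was used as a conformally covariant two-point function by Parisini, Skenderis and Withers \cite{PSW}, who also related it to the renormalized length of geodesics. The weight $\la_c$ below is, in Euclidean space, the cosine of the conformal angle (cf. \cite{KS}), and the invariant form $d_xd_y\log|x-y|$ underlies the infinitesimal cross ratio of Langevin and O'Hara \cite{LO}. On the round sphere our integral operators are the Knapp-Stein operators, whose residues are classically known to be conformally covariant. For $m=2$ the $\nu$-weighted residue occurs in physics as the anomaly of Wilson surfaces \cite{HS}. The description of the geodesic flow near infinity in Section \ref{sec_volume} follows Graham, Guillarmou, Stefanov and Uhlmann \cite{GGSU}, and computing a volume from lengths of geodesics is the idea of Santal\'o's formula.

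All manifolds are smooth. The sign of the Laplacian is such that $\Delta=\sum\partial_i^2$ on $\RR^m$. Throughout the paper we put
\[
s=z+2m .
\]

\section{Preliminaries}

\subsection{Chord functions}

Let $M$ be an $m$-dimensional compact manifold, without boundary unless otherwise stated.

\begin{definition}\rm
A {\em chord function} on $M$ is a smooth symmetric function $\Phi$ on $M\times M$, positive off the diagonal, such that in local coordinates
\[
\Phi(x,x+u)=g_x(u,u)+O(|u|^3)
\]
for some Riemannian metric $g$ on $M$.
\end{definition}

Volume elements and orthonormal bases refer to this metric. If $M$ is oriented, put
\[
\la_\nu(x,y)=\det\Bigl(-\frac12\,d_xd_y\Phi\,(e_i,e_k')\Bigr),
\]
where $(e_i)$ and $(e_k')$ are positive orthonormal bases of $T_xM$ and $T_yM$. For $\Re z>-m$ define
\[
A(z)\varphi\,(x)=\int_M\Phi(x,y)^{z/2}\varphi(y)\,\dy,\qquad
\Bl_\nu(z)(x)=\int_M\Phi(x,y)^{z/2}\la_\nu(x,y)\,\dy,
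\]
and $B_M(z)=\int_MA(z)1\,dv$, $B_{M,\nu}(z)=\int_M\Bl_\nu(z)\,dv$. For $M\subset\RR^n$ and $\Phi=|x-y|^2$ we have $\la_\nu=\det(\ip{e_i}{e_k'})$, so these are the functions of the Introduction.

\subsection{Regularization in polar coordinates}

The following lemma is proved by the method of \cite{FV} and \cite{OH}. Let $a(x,y,z)$ be smooth, and holomorphic in $z$ on $\CC$ or on a right half plane. In local coordinates, with $\dy=J(y)dy$, put
\[
\Theta(x,r,w,z)=\Bigl(\frac{\Phi(x,x+rw)}{r^2}\Bigr)^{z/2}a(x,x+rw,z)\,J(x+rw)\qquad(w\in S^{m-1}).
\]

\begin{lemma}\label{lem_reg}
\begin{enumerate}
\item The integral $\int_M\Phi^{z/2}a\,\dy$ continues meromorphically in $z$, smoothly in $x$, with at most simple poles at $z=-m-2j$ $(j\ge0)$. Its residue there is the coefficient of $r^{2j}$ in the Taylor series of
\begin{equation}\label{res_formula}
\int_{S^{m-1}}\Theta(x,r,w,-m-2j)\,dw .
\end{equation}
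\item If $M$ has a boundary, $\iint_{M\times M}\Phi^{z/2}a\,\dx\dy$ continues meromorphically with at most simple poles at $z=-m-k$ $(k\ge0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The part of the integral away from the diagonal is holomorphic. By a partition of unity we may therefore work near the diagonal in a convex chart. Taylor's formula gives $\Phi(x,x+u)=\sum\Phi_{ik}(x,u)u_iu_k$ with smooth $\Phi_{ik}$. Hence $\Theta$ is smooth at $r=0$, and it is invariant under $(r,w)\mapsto(-r,-w)$.

In both cases the integral has the form $\int_0^\infty r^{z+m-1}\Xi(r,z)\,dr$. In (1), $\Xi=\int\Theta\,dw$, which is even in $r$. In (2), in a chart with values in $\{x_m\ge0\}$,
\begin{equation}\label{Xi_boundary}
\Xi(r,z)=\int_{S^{m-1}}\int_{x_m\ge r\max(0,-w_m)}\Theta(x,r,w,z)\,J(x)\,dx\,dw ,
\end{equation}
and translating $x_m$ by $r\max(0,-w_m)$ shows that $\Xi$ is smooth in $r\ge0$. Subtracting Taylor polynomials of $\Xi$ near $r=0$ gives the continuation. The poles are simple, and the residue at $-m-k$ is the coefficient of $r^k$ in $\Xi(r,-m-k)$.
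\end{proof}

Residues and energies of a chord function are now defined as in the Introduction. The {\em local residues} $\Rl(z_0)$ and $\Rl_\nu(z_0)$ are the residues of $A(z)1$ and $\Bl_\nu(z)$. We omit the argument when $z_0=-2m$.

Residues depend only on the germ of $\Phi$ along the diagonal. Any such germ extends to a chord function $\chi\Phi+1-\chi$, where $\chi$ is a symmetric cutoff. Near the diagonal $\la_\nu$ needs only a local orientation. Consequently all our statements about $\nu$-weighted residues hold for nonorientable $M$ as well, by passing to the orientation cover.

Recall Pizzetti's formula for a homogeneous polynomial $\phi$ of degree $2j$ on $\RR^m$:
\begin{equation}\label{Pizzetti}
\int_{S^{m-1}}\phi\,dw=c_j\,\Delta^j\phi,\qquad
c_j=\frac{o_{m-1}}{2^j\,j!\,m(m+2)\cdots(m+2j-2)}.
\end{equation}
Let $A_{2j}$ be the residue of $A(z)$ at $-m-2j$. By \eqref{res_formula} in coordinates orthonormal at $x$, it is a differential operator with principal part $c_j\Delta^j$. It is formally self-adjoint since $\Phi$ is symmetric.

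\begin{lemma}\label{lem_jet}
Let $k\ge1$. Suppose two chord functions satisfy
\[
(\Phi_1-\Phi_0)(x,x+u)=\phi_x(u)+O(|u|^{k+3}),
\]
where $\phi_x$ is a homogeneous polynomial of degree $k+2$ with mean zero on the unit sphere of $T_xM$. Then they have the same $\Res_M(-m-k)$, even if $M$ has a boundary. If $M$ is closed and $k=2j$, they also have the same $A_{2j}$ and $\Rl_\nu(-m-2j)$.
\end{lemma}

\begin{proof}
The factor $(\Phi/r^2)^{z/2}$ changes by $\frac z2\,g_x(w,w)^{z/2-1}\phi_x(w)\,r^k+O(r^{k+1})$. For $z=-m-k$ the coefficient of $r^k$ is homogeneous of degree $-m$ in $w$. Its integral over the coordinate sphere is therefore a multiple of its integral over the unit sphere of $g_x$, which is $0$. The dependence on $r$ of the domain in \eqref{Xi_boundary} affects the change of $\Xi$ only at order $r^{k+1}$. This proves the assertions on $\Res_M$ and $A_{2j}$.

In coordinates orthonormal at $x$, the weight $\la_\nu$ changes by $\frac12\Delta\phi_x(u)+O(|u|^{k+1})$. By \eqref{Pizzetti}, $\Delta\phi_x$ also has mean zero.
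\end{proof}

\subsection{Ambient metrics}\label{subsec_ambient}

We recall what is needed from Fefferman and Graham \cite{FG}. Let $(N,g)$ be an $n$-dimensional Riemannian manifold and $\G=\{\tau^2g_x : \tau>0,\ x\in N\}$. A {\em pre-ambient metric} is a Lorentzian metric $\tg$ on a dilation invariant neighbourhood of $\G=\{\rho=0\}$ in $\G\times\RR_\rho$, which is homogeneous of degree $2$ under the dilations of $\tau$ and pulls back to $\tau^2g$ on $\G$. This notion depends only on the conformal class of $g$. Put
\[
T=\tau\partial_\tau,\qquad q=\tg(T,T).
\]
Note that $q=0$ on $\G$. The metric is {\em straight} if $\widetilde\nabla T=\mathrm{id}$, or equivalently $dq=2\tg(T,\cdot)$ (\cite{FG}, Proposition 2.4). For example,
\begin{equation}\label{normal_form}
\tg=2\rho\,d\tau^2+2\tau\,d\tau\,d\rho+\tau^2g_\rho
\end{equation}
is straight for every smooth family of metrics $g_\rho$ with $g_0=g$.

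An {\em ambient metric} is a pre-ambient metric which is Ricci-flat along $\G$ to the order specified in \cite{FG}, Chapter 2. For $n\ge3$ the following hold (\cite{FG}, Theorem 2.3, Proposition 2.6 and Chapter 3).

\begin{itemize}
\item[(A1)] There is an ambient metric of the form \eqref{normal_form}. The tensors $\partial_\rho^kg_\rho|_{\rho=0}$ are universal polynomials in $g^{-1}$ and the derivatives of $g$, for all $k$ if $n$ is odd and for $k<n/2$ if $n$ is even.
\item[(A2)] Up to a diffeomorphism that commutes with the dilations and is the identity on $\G$, two ambient metrics differ by $\rho^kS$ with $S$ smooth. Here $k$ is arbitrary if $n$ is odd. If $n$ is even then $k=n/2$, and the pull-back of $S$ to $N$ by the section $g$ of $\G$ is trace-free.
\end{itemize}

\section{Residues under conformal changes of chord functions}

For $\om\in C^\infty(M)$ put
\begin{equation}\label{conf_change}
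\wh\Phi(x,y)=e^{\om(x)+\om(y)}\,\Phi(x,y).
\end{equation}
This is a chord function with metric $e^{2\om}g$. Quantities formed with it carry a hat.

\subsection{Unweighted residues}

The second part of the next proposition is O'Hara's argument in the present setting.

\begin{proposition}\label{prop_unweighted}
\begin{enumerate}
\item For every $j$,
\begin{equation}\label{A_covariance}
\wh A_{2j}=e^{-(m/2+j)\om}\circ A_{2j}\circ e^{(m/2-j)\om}.
\end{equation}
In particular $e^{m\om}\wh\Res^{\rm loc}=\Rl$.
\item $\wh\Res_M(-2m)=\Res_M(-2m)$, even if $M$ has a boundary.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take the residue of $\wh A(z)=e^{z\om/2}\circ A(z)\circ e^{s\om/2}$ at $z=-m-2j$.

(2) Write $e^{s(\om(x)+\om(y))/2}-1=s\,a(x,y,z)$, where $a$ is entire in $z$. Then
\[
\wh B_M(z)-B_M(z)=s\iint_{M\times M}\Phi^{z/2}a\,\dx\dy ,
\]
which is regular at $s=0$ by Lemma \ref{lem_reg}.
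\end{proof}

\subsection{$\nu$-weighted residues}

This argument does not apply to $\la_\nu$, because $\wh\la_\nu$ involves $d\om$. We therefore compare $\la_\nu$ with an invariant weight. Assume $M$ is closed and oriented, and for $x\ne y$ put
\[
\la_c(x,y)=-\Phi^m\det\Bigl(-\frac12\,d_xd_y\log\Phi\,(e_i,e_k')\Bigr).
\]
This weight is symmetric. Since $d_xd_y\log\wh\Phi=d_xd_y\log\Phi$, and the rescaling of the bases cancels that of $\Phi^m$, we have $\wh\la_c=\la_c$. In the identity
\[
-\frac12\,\Phi\,d_xd_y\log\Phi=-\frac12\,d_xd_y\Phi+\frac{d_x\Phi\otimes d_y\Phi}{2\Phi}
\]
the last term has rank at most one, so $\Phi\la_c$ is smooth on $M\times M$. For $y=x+u$ the right hand side is $I-2u\otimes u/|u|^2+O(|u|)$, so $\la_c=1+O(|u|)$.

Define
\[
C(z)\varphi\,(x)=\int_M\Phi^{z/2}\la_c\,\varphi(y)\,\dy=\int_M\Phi^{(z-2)/2}\,(\Phi\la_c)\,\varphi(y)\,\dy .
\]
Lemma \ref{lem_reg} applies to the last expression. Let $P$ be the residue of $C(z)$ at $z=-2m$. If $m$ is odd then $P=0$. If $m$ is even, \eqref{res_formula} and $\Phi\la_c=|u|^2+O(|u|^3)$ show that $P$ is a differential operator with principal part $c_{m/2}\Delta^{m/2}$. It is formally self-adjoint by symmetry.

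Fix $x$, identify $T_x^*M$ with $\RR^m$ by a positive orthonormal basis, and consider the maps
\begin{equation}\label{def_p}
\xi(y)=-\frac12\,d_x\Phi(x,y),\qquad p(y)=\frac{\xi(y)}{\Phi(x,y)}=-\frac12\,d_x\log\Phi(x,y).
\end{equation}
The two weights are their Jacobians:
\begin{equation}\label{Jacobians}
d\xi_1\wedge\dots\wedge d\xi_m=\la_\nu\,\dy,\qquad
dp_1\wedge\dots\wedge dp_m=-\Phi^{-m}\la_c\,\dy .
\end{equation}

\begin{lemma}\label{lem_Stokes}
We have
\begin{equation}\label{Stokes}
(z+2m)\,\Bl_\nu(z)=-z\,C(z)1 .
\end{equation}
In particular $C(z)1$ is regular at $z=-2m$, and
\begin{equation}\label{R_nu_value}
P1=0,\qquad \Rl_\nu=2m\,C(z)1\big|_{z=-2m}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\beta(\xi)=\sum_i(-1)^{i-1}\xi_i\bigwedge_{k\ne i}d\xi_k$. Then $d\beta(\xi)=m\,d\xi_1\wedge\dots\wedge d\xi_m$, and $\beta(f\xi)=f^m\beta(\xi)$ for any function $f$. Differentiating $\beta(p)=\Phi^{-m}\beta(\xi)$ in $y$ and using \eqref{Jacobians}, we get
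\[
\Phi^{-1}d_y\Phi\wedge\beta(\xi)=(\la_\nu+\la_c)\,\dy .
\]
Therefore
\[
d_y\bigl(\Phi^{z/2}\beta(\xi)\bigr)=\Phi^{z/2}\Bigl(m\la_\nu+\frac z2(\la_\nu+\la_c)\Bigr)\dy .
\]
For large $\Re z$ the form $\Phi^{z/2}\beta(\xi)$ is $C^1$ on $M$, and Stokes's theorem gives \eqref{Stokes}. The identity extends by analytic continuation. Its left hand side is regular at $-2m$ with value $\Rl_\nu$, which gives \eqref{R_nu_value}.
\end{proof}

\begin{theorem}\label{thm_weighted}
Under \eqref{conf_change} we have
\begin{align}
e^{m\om}\,\wh\Res^{\rm loc}_\nu&=\Rl_\nu+mP\om,\label{Q_law}\\
\wh\Res_{M,\nu}(-2m)&=\Res_{M,\nu}(-2m),\label{R_nu_inv}\\
\wh E_{M,\nu}(-2m)&=E_{M,\nu}(-2m)+\int_M\om\Bigl(\Rl_\nu+\frac m2P\om\Bigr)dv.\label{E_nu_law}
\end{align}
If $m$ is odd, the last integral vanishes.
\end{theorem}

\begin{proof}
Write $e^{s\om/2}=1+s\psi_s$, where $\psi_s$ is entire in $s$ and $\psi_0=\om/2$. Since $\wh\la_c=\la_c$,
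\begin{equation}\label{C_hat}
e^{m\om}\,\wh C(z)1=e^{s\om/2}\,C(z)e^{s\om/2}=(1+s\psi_s)\bigl(C(z)1+s\,C(z)\psi_s\bigr).
\end{equation}
As $s\to0$, the term $s\,C(z)\psi_s$ tends to $\frac12P\om$. Thus \eqref{Q_law} follows from \eqref{R_nu_value}.

Now integrate \eqref{C_hat} with respect to $dv$. Using the symmetry of $C(z)$, and \eqref{Stokes} for both chord functions, we obtain
\[
\wh B_{M,\nu}(z)-B_{M,\nu}(z)=-z\int_M\psi_s\bigl(2\,C(z)1+s\,C(z)\psi_s\bigr)\,dv .
\]
The right hand side is regular at $s=0$, which gives \eqref{R_nu_inv}. By \eqref{R_nu_value} its value there is the integral in \eqref{E_nu_law}. For odd $m$ both $\Rl_\nu$ and $P$ vanish by Lemma \ref{lem_reg}.
\end{proof}

\subsection{\M invariance}

A \M transformation $F$ of $\RR^n\cup\{\infty\}$ with conformal factor $e^{\om}$ satisfies $|F(x)-F(y)|^2=e^{\om(x)+\om(y)}|x-y|^2$. Replacing $M$ by $F(M)$ is thus a change of the form \eqref{conf_change}, and Theorem \ref{thm_weighted} implies

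\begin{corollary}\label{cor_Mobius}
Let $M$ be a closed oriented submanifold of $\RR^n$ of any dimension $m$ and any codimension, and let $F$ be a \M transformation with $\infty\notin F(M)$. Then
\[
\Res_{F(M),\nu}(-2m)=\Res_{M,\nu}(-2m)\quad(m\text{ even}),\qquad
E_{F(M),\nu}(-2m)=E_{M,\nu}(-2m)\quad(m\text{ odd}).
\]
\end{corollary}

\section{Residues of submanifolds of Riemannian manifolds}

\subsection{The conformal chord function}

Let $\tg$ be a straight pre-ambient metric for $(N,g)$. Two nearby points $X,Y$ are joined by a unique short geodesic $\gamma$ parametrized by $[0,1]$. Put $W(X,Y)=\tg(\dot\gamma,\dot\gamma)$. This function is smooth and symmetric near the diagonal, and the first variation formula reads
\begin{equation}\label{first_var}
d_XW=-2\,\tg(\dot\gamma(0),\,\cdot\,).
\end{equation}
The metric $g$ is a section $x\mapsto g_x$ of $\G$. For nearby points $x,y\in N$ we define
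\[
\Phi_g(x,y)=W(g_x,g_y).
\]
The section pulls $\tg$ back to $g$, so $\Phi_g$ is the germ of a chord function with metric $g$.

\begin{lemma}\label{lem_covariance}
{\rm (cf. \cite{PSW})} If $X,Y\in\G$ then
\begin{equation}\label{q_along}
q(\gamma(t))=-t(1-t)\,W(X,Y).
\end{equation}
Moreover, $\Phi_{e^{2\om}g}(x,y)=e^{\om(x)+\om(y)}\Phi_g(x,y)$ near the diagonal.
\end{lemma}

\begin{proof}
Straightness gives $\widetilde\nabla^2q=2\tg$, so $(q\circ\gamma)''=2W$. As $q$ vanishes at both ends, \eqref{q_along} follows. Differentiating it at $t=0$ gives $2\tg(T,\dot\gamma(0))=-W$. By \eqref{first_var}, the derivative of $W$ along $T$ in the first variable equals $W$ on $\G\times\G$, and by symmetry the same holds in the second variable. Hence
\[
\partial_\theta\,\Phi_{e^{2\theta\om}g}(x,y)=(\om(x)+\om(y))\,\Phi_{e^{2\theta\om}g}(x,y)\qquad(0\le\theta\le1)
\]
when $y$ is close enough to $x$. Integrate in $\theta$.
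\end{proof}

When $\tg$ is a straight ambient metric, we call $\Phi_g$ a {\em conformal chord function} of $(N,g)$.

For $N=\RR^n$ we may take $g_\rho=g$. Then \eqref{normal_form} is the pull-back of the Minkowski metric $2dX_0dX_{n+1}+\sum_{i=1}^ndX_i^2$ by the map $X=\tau\,(1,x,\rho-|x|^2/2)$. Geodesics are straight lines, and therefore
\begin{equation}\label{flat}
\Phi_g(x,y)=|x-y|^2 .
\end{equation}

\begin{lemma}\label{lem_unique}
Let $\Phi_0$ and $\Phi_1$ be conformal chord functions of $(N,g)$, $n\ge3$. If $n$ is odd, they agree to infinite order along the diagonal. If $n$ is even, there is a trace-free symmetric tensor $S'$ such that
\[
(\Phi_1-\Phi_0)(x,x+u)=|u|^n\,S'_x(u,u)+O(|u|^{n+3}).
\]
\end{lemma}

\begin{proof}
A diffeomorphism that is the identity on $\G$ does not change $\Phi_g$. The function $q=\tg_0(T,T)$ is a defining function of $\G$, since $dq=2\tg_0(T,\cdot)\ne0$. By (A2) we may thus assume $\tg_1=\tg_0+q^kS$, with $k\ge2$ and $S$ as described there.

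Put $\tg_\theta=\tg_0+\theta q^kS$ for $0\le\theta\le1$. These are metrics near $\G$, with the same Christoffel symbols along $\G$. In particular the Hessian of $q$ along $\G$ is $2\tg_0$ for all $\theta$. Let $\gamma$ be the $\tg_\theta$-geodesic from $g_x$ to $g_{x+u}$, and let $\Phi_\theta=\int_0^1\tg_\theta(\dot\gamma,\dot\gamma)\,dt$. Regarding $u$ as a tangent vector of the section $g$, we have $\dot\gamma=u+O(|u|^2)$ in coordinates. Hence $(q\circ\gamma)''=2|u|^2+O(|u|^3)$, and
\[
q(\gamma(t))=-t(1-t)|u|^2+O(|u|^3)
\]
uniformly in $\theta$. Since $\gamma$ is a critical point of the energy among curves with the same ends,
\[
\partial_\theta\Phi_\theta=\int_0^1q^kS(\dot\gamma,\dot\gamma)\,dt
=(-1)^k\Bigl(\int_0^1t^k(1-t)^kdt\Bigr)|u|^{2k}S(u,u)+O(|u|^{2k+3}).
\]
Integration in $\theta$ completes the proof.
\end{proof}

\subsection{Conformal invariance}

We define the residues of a compact submanifold $M$ of $(N,g)$ by restricting a conformal chord function to $M\times M$.

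\begin{theorem}\label{main}
Let $(N,g)$ be a Riemannian manifold of dimension $n\ge3$, let $M$ be a compact submanifold of dimension $m$, $1\le m\le n$, and let $\wh g=e^{2\om}g$ with $\om\in C^\infty(N)$. The quantities below do not depend on the choice of the ambient metric, and for $N=\RR^n$ the residues are those of {\rm\cite{OH}}.
\begin{enumerate}
\item $\wh\Res_M(-2m)=\Res_M(-2m)$. Here $M$ may have a boundary.
\item If $M$ is closed and $m$ is even, the density $\Rl\,dv$ is pointwise conformally invariant.
\item If $M$ is closed and $m$ is even, then
\[
e^{m\om}\,\wh\Res^{\rm loc}_\nu=\Rl_\nu+mP(\om|_M),
\]
where $P$ is formally self-adjoint, has principal part $c_{m/2}\Delta^{m/2}$ and satisfies $P1=0$. Consequently $\wh\Res_{M,\nu}(-2m)=\Res_{M,\nu}(-2m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem_unique}, the restrictions to $M$ of two conformal chord functions satisfy the hypothesis of Lemma \ref{lem_jet} with $k=m$. Indeed, $\phi_x=0$ if $n$ is odd or $m<n$. If $m=n$ is even then $\phi_x(u)=|u|^nS'_x(u,u)$, which has mean zero since $S'$ is trace-free. So the residues and local residues at $-2m$ are well defined, and by \eqref{flat} they are the usual ones in $\RR^n$.

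Now use one straight ambient metric for both $g$ and $\wh g$. By Lemma \ref{lem_covariance} the two chord functions are related by \eqref{conf_change}. Thus (1) and (2) follow from Proposition \ref{prop_unweighted}, and (3) follows from Lemma \ref{lem_Stokes} and Theorem \ref{thm_weighted}. The operator $P$ is well defined because the formula in (3) determines it.
\end{proof}

If we put
\begin{equation}\label{kappa}
\kappa_m=(-1)^{m/2}\,m\,c_{m/2},
\end{equation}
then $\Rl_\nu/\kappa_m$ obeys the transformation law of a critical $Q$-curvature, with an operator whose principal part is $(-\Delta)^{m/2}$.

\subsection{Conformally covariant powers of the Laplacian}\label{subsec_operators}

\begin{theorem}
Let $M$ be a closed submanifold of $(N,g)$, $n\ge3$, of any dimension. Suppose that $n$ is odd or that $j<n/2$. Then $(-1)^jc_j^{-1}A_{2j}$ is a natural, formally self-adjoint differential operator on $M$ with principal part $(-\Delta)^j$, and it satisfies \eqref{A_covariance} under $\wh g=e^{2\om}g$.
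\end{theorem}

\begin{proof}
The operator is well defined by Lemmas \ref{lem_unique} and \ref{lem_jet}, and hence is preserved by isometries. It is covariant by Lemma \ref{lem_covariance} and Proposition \ref{prop_unweighted}.

For naturality, take coordinates that are orthonormal at $x$ and in which $M$ is a coordinate plane. The Taylor coefficients of the exponential map of \eqref{normal_form}, and so those of $\Phi_g$, are universal polynomials in the Taylor coefficients of $g_\rho$. The proof of Lemma \ref{lem_unique} shows that terms of order $\rho^{j+1}$ do not affect the $(2j+2)$-jet of $\Phi_g$. By (A1) and \eqref{res_formula}, the coefficients of $A_{2j}$ at $x$ are universal polynomials in the derivatives of $g$ at $x$.
\end{proof}

This answers the question of \cite{CGK} when $n$ is odd. We do not treat the range $j\ge n/2$ for even $n$.

\section{Residues and volume expansions}\label{sec_volume}

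In this section $M$ is closed and $m$ is even. Let $g_\rho$ be a smooth family of metrics on $M$ with $g_0=g$, and put $\rho=-r^2/2$. Then
\begin{equation}\label{g_plus}
g_+=\frac{dr^2+g_{-r^2/2}}{r^2}\qquad(0<r\le\e)
\end{equation}
is an even asymptotically hyperbolic metric in normal form. Write the volume element of $g_{-r^2/2}$ as $(1+v_2r^2+v_4r^4+\cdots)\,dv$, and put
\[
L=\int_Mv_m\,dv .
\]
This is the coefficient of $\log(1/\delta)$ in the volume of $\{r>\delta\}$. It is also the residue at $s=0$ of $\int_{r<\e}r^s\,dv_{g_+}$.

On $\{\rho<0\}$ the metric \eqref{normal_form} is the cone $-d\sigma^2+\sigma^2g_+$, where $\sigma=\tau r$ and $q=-\sigma^2$. We call the function $\Phi=\Phi_g$ of this straight pre-ambient metric the {\em chord function of $g_+$}.

\subsection{Geodesics near infinity}

Write a unit covector of $g_+$ as $\zeta\,dr/r+\eta$ with $\eta\in T^*_xM$. Then $\zeta^2+r^2|\eta|^2=1$, where the norm is that of $g_{-r^2/2}$. With respect to the arc-length $l$ the geodesic equations are
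\[
\dot r=r\zeta,\quad \dot x=\tfrac12r^2\partial_\eta|\eta|^2,\quad
\dot\eta=-\tfrac12r^2\partial_x|\eta|^2,\quad
\dot\zeta=-r^2|\eta|^2-\tfrac12r^3\partial_r|\eta|^2 .
\]
Take $\e$ so small that $\dot\zeta\le-\frac12(1-\zeta^2)$. Let $U$ be the set of {\em ascending} unit covectors, those with $\zeta>0$ and $r<\e$. We use $(r,x,\eta)$ as coordinates on $U$.

\begin{lemma}\label{lem_flow}
{\rm (cf. \cite{GGSU}, Lemmas 2.1--2.3)} Each orbit in $U$ has a backward limit $(x_0,\eta_0)\in T^*M$ at $r=0$, which determines it. The limit depends smoothly on $(r,x,\eta)$ up to $r=0$, and $|\eta_0|$ is uniformly comparable to $|\eta|$. The Liouville measure on $U$ is
\begin{equation}\label{Liouville}
\frac{dr\,dx\,d\eta}{r\zeta}=dl\,dx_0\,d\eta_0 .
\end{equation}
\end{lemma}

\begin{proof}
In backward time $\zeta$ does not decrease, so $r$ decreases to $0$. With $r$ as the parameter, $(x,\eta)$ satisfies Hamilton's equations for the Hamiltonian $\bigl(1-\sqrt{1-r^2|\eta|^2}\bigr)/r$, which is smooth on $\{r\ge0,\ r|\eta|<1\}$. Along an orbit the derivative of $|\eta|^2$ is $\partial_r|\eta|^2=O(|\eta|^2)$. This gives the assertions on the limit.

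The Liouville measure is the product of $dv_{g_+}$ and the standard measure on the unit spheres, and this product is the left hand side of \eqref{Liouville}. It equals the right hand side because $dl=dr/(r\zeta)$ and a Hamiltonian flow preserves $dx\,d\eta$.
\end{proof}

Let $x\ne y$ be close, and let $\gamma$ be the ambient geodesic from $g_x$ to $g_y$. By \eqref{q_along} its interior lies in the cone. It therefore projects to a reparametrized geodesic $\alpha_{xy}$ of $g_+$, which runs from $x$ to $y$ at infinity.

\begin{lemma}\label{lem_short}
The backward limit of $\alpha_{xy}$ is $(x,2p(y))$, where $p$ is given by \eqref{def_p}. For $\Re s>0$,
\begin{equation}\label{length}
\frac12\int_{\alpha_{xy}}r^s\,dl=\Phi(x,y)^{s/2}\Bigl(\frac1s+s\,a(x,y,s)\Bigr),
\end{equation}
where $a$ is smooth in $(x,y)$ on a neighbourhood of the diagonal and holomorphic on $\Re s>-2$.
\end{lemma}

\begin{proof}
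By \eqref{q_along}, $\sigma^2=t(1-t)\Phi$ along $\gamma$. Substituting this into $\Phi=-(d\sigma/dt)^2+\sigma^2(dl/dt)^2$ gives
\[
\frac{dl}{dt}=\frac1{2t(1-t)} .
\]
Hence $\tg(d\gamma/dt,\partial_{x_i})=\sigma^2(dl/dt)\,\eta_i=\frac12\Phi\,\eta_i$. Letting $t\to0$ and using \eqref{first_var}, we get $\eta_0=-d_x\log\Phi=2p$.

Since $r=\sigma/\tau$, the left hand side of \eqref{length} is
\[
\frac14\,\Phi^{s/2}\int_0^1\bigl(t(1-t)\bigr)^{s/2-1}\,\tau(\gamma(t))^{-s}\,dt .
\]
We have $\tau=1$ at both ends. So $\tau(\gamma(t))^{-s}-1$ is $s\,t(1-t)$ times a function that is smooth in $(x,y,t)$ and entire in $s$. It remains to observe that
\[
\frac14\int_0^1\bigl(t(1-t)\bigr)^{s/2-1}dt=\frac1s\cdot\frac{\Gamma(1+s/2)^2}{\Gamma(1+s)}=\frac1s+O(s).
\]
\end{proof}

\subsection{The log term as a residue}

\begin{theorem}\label{thm_anomaly}
For the chord function of any metric of the form \eqref{g_plus},
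\[
\Res_{M,\nu}(-2m)=\frac{m\,o_m}{2^m}\,L .
\]
\end{theorem}

\begin{proof}
We may assume that $M$ is connected and oriented. Extend $\Phi$ to a chord function on $M\times M$.

(i) Fix $x$. The map $\xi$ is a positively oriented chart near $y=x$, and $\Phi=|\xi|^2+O(|\xi|^3)$. Thus $p/|p|^2=\xi\,\Phi/|\xi|^2$ is a $C^1$ function of $\xi$ whose derivative at $0$ is the identity. It follows that $p$ maps a punctured neighbourhood of $x$ diffeomorphically onto a neighbourhood of infinity, reversing the orientation. Away from $x$ the map $p$ is bounded. So $p\colon M\setminus\{x\}\to T_x^*M$ is proper and has degree $-1$. All this is uniform in $x$.

Choose a symmetric cutoff $\chi(x,y)$ equal to $1$ near the diagonal. If its support is small enough, the geodesics $\alpha_{xy}$ with $(x,y)\in\operatorname{supp}\chi$ lie in $\{r<\e\}$, and
\[
\chi(x,y)=\chi_0(x,2p(y))\qquad\text{for all }y\ne x,
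\]
where $\chi_0$ is a smooth function on $T^*M$ such that $1-\chi_0$ has compact support. By \eqref{Jacobians} and the degree formula,
\begin{equation}\label{degree}
V:=\int_{T^*M}(1-\chi_0)\,dx\,d\eta=2^m\iint_{M\times M}(1-\chi)\,\Phi^{-m}\la_c\,\dx\dy .
\end{equation}
For $\Re s>m$ let $I(s)$ be the integral of $\chi_0(x_0,\eta_0)\,r^s$ over $U$ with respect to the Liouville measure. We compute its residue at $s=0$ in two ways.

\smallskip
(ii) The ascending covectors form a hemisphere at each point. By the left hand side of \eqref{Liouville},
\[
I(s)=\frac{o_m}2\int_{r<\e}r^s\,dv_{g_+}-\int_0^\e r^{s-1}G(r)\,dr,\qquad
G(r)=\int_{r|\eta|<1}\bigl(1-\chi_0(x_0,\eta_0)\bigr)\frac{dx\,d\eta}{\zeta}.
\]
By Lemma \ref{lem_flow} the last integrand vanishes for large $|\eta|$, uniformly in $r$. Hence $G$ is bounded, it is smooth near $r=0$, and $G(0)=V$. The residue of $I$ is therefore $\frac12o_mL-V$.

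\smallskip
(iii) By the right hand side of \eqref{Liouville}, Lemma \ref{lem_short} and \eqref{Jacobians},
\[
I(s)=2^m\iint_{M\times M}\chi\,\Phi^{-m}\la_c\Bigl(\int_{\alpha_{xy}^+}r^s\,dl\Bigr)\dx\dy ,
\]
where $\alpha_{xy}^+$ is the ascending part of $\alpha_{xy}$. The function $\zeta$ vanishes exactly once on $\alpha_{xy}$, and the descending part is $\alpha_{yx}^+$ traversed backwards. Since $\chi$, $\Phi$ and $\la_c$ are symmetric, we may replace the inner integral by \eqref{length}. Thus, with $z=s-2m$,
\[
I(s)=\frac{2^m}{s}\iint\chi\,\Phi^{z/2}\la_c\,\dx\dy+2^m s\iint\chi\,\Phi^{z/2}\la_c\,a\,\dx\dy .
\]
The second term is regular at $s=0$ by Lemma \ref{lem_reg}. The first double integral equals $\int_MC(z)1\,dv$ minus the entire function $\iint(1-\chi)\Phi^{z/2}\la_c\,\dx\dy$. By \eqref{R_nu_value} and \eqref{degree}, the residue of $I$ is
\[
\frac{2^m}{2m}\,\Res_{M,\nu}(-2m)-V .
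\]
Comparison with (ii) proves the theorem.
\end{proof}

\subsection{Total $Q$-curvature and the Graham-Witten energy}\label{subsec_GW}

Let $N$ be closed of even dimension $n=2k\ge4$, and let $Q$ be Branson's $Q$-curvature. If \eqref{normal_form} is an ambient metric, then \eqref{g_plus} is a Poincar\'e metric (\cite{FG}, Chapter 4). For this metric Graham and Zworski \cite{GZ} proved
\[
L=\frac{(-1)^k\,2^{1-2k}}{k!\,(k-1)!}\int_NQ\,dv .
\]
For $m=2k$ we have $o_m=2^{2k}\pi^k(k-1)!/(2k-1)!$ and $c_k=2^{1-2k}\pi^k/(k!\,(2k-1)!)$. Hence Theorem \ref{thm_anomaly} implies

\begin{corollary}
When $M=N$, the $\nu$-weighted invariant of Theorem \ref{main} is
\[
\Res_{N,\nu}(-2n)=\kappa_n\int_NQ\,dv ,
\]
where $\kappa_n$ is given by \eqref{kappa}.
\end{corollary}

Next let $M$ be a closed submanifold of $(N,g)$ of even dimension $m<n$. It bounds an even, asymptotically minimal submanifold $Y$ of the Poincar\'e space of $N$, and the induced metric of $Y$ can be put in the form \eqref{g_plus} with $g_0=g|_M$ (\cite{CGK}, Section 3). Let $\Phi_Y$ be its chord function.

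The Graham-Witten energy $\mathcal E(M)$ is the coefficient of $\log(1/\delta)$ in the volume expansion of $Y$ (\cite{GW,GR}). It can be computed with any defining function $r$, because $\int r^s\,dv_Y$ has a simple pole at $s=0$ and a change of $r$ multiplies the integrand by $1+O(s)$. So $\mathcal E(M)=L$, and we obtain

\begin{corollary}\label{cor_GW}
In every even dimension $m$ and every positive codimension,
\[
\mathcal E(M)=\frac{2^m}{m\,o_m}\,\Res_{M,\nu}(-2m),
\]
where the residue is formed with the chord function $\Phi_Y$.
\end{corollary}

In general $\Phi_Y$ differs from $|x-y|^2$ even when $N=\RR^n$, so this is consistent with the independence proved in \cite{OH}, Corollary 5.7. For a round sphere $Y$ is totally geodesic and the two chord functions agree. For $S^4$ the factor is $3/(2\pi^2)$, which matches the values $\mathcal E=\pi^2$ and $\Res_{S^4,\nu}(-8)=2\pi^4/3$ computed in \cite{OH}.

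\section{Applications to submanifolds of Euclidean spaces}

In this section $M$ is a closed submanifold of $\RR^n$ and $\Phi=|x-y|^2$. Let $h$ be the second fundamental form and $H$ its trace. Near each point, $M$ is the graph of a function $f$ on the tangent space.

\subsection{Leading terms and the order of differentiation}\label{subsec_order}

Conjecture 3.9 of \cite{OH} states that, for $j\ge2$, the residues at $-m-2j$ can be expressed by the derivatives of $f$ of order at most $j+1$. It was known for $m=1$ and for $j=2$. The reduction below is the usual one by invariant theory and integration by parts.

\begin{theorem}\label{thm_leading}
Let $j\ge2$ and $b_j=(-1)^{j+1}c_j/(2j+2)$. Then
\begin{align*}
\Res_M(-m-2j)&=\int_M\bigl(b_j\,|\nabla^{j-1}H|^2+\mathcal L\bigr)\,dv,\\
\Res_{M,\nu}(-m-2j)&=\int_M\bigl(-(2j+1)\,b_j\,|\nabla^{j-1}H|^2+\mathcal L_\nu\bigr)\,dv,
\end{align*}
where $\mathcal L$ and $\mathcal L_\nu$ are universal linear combinations of complete contractions of at least four factors taken from $h,\nabla h,\dots,\nabla^{j-2}h$.
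\end{theorem}

\begin{proof}
(i) By \eqref{res_formula} in graph coordinates, each local residue is an $O(m)\times O(n-m)$-invariant polynomial in the tensors $D^{k+2}f(0)$, $k\ge0$. These differ from $\nabla^kh$ by equivariant polynomials in the lower derivatives. By Weyl's theorem on orthogonal invariants and by scaling, the local residue is a linear combination of complete contractions of
\[
\nabla^{k_1}h\otimes\dots\otimes\nabla^{k_d}h,\qquad \sum_i(k_i+1)=2j .
\]
The normal indices are contracted in pairs, so $d$ is even.

Suppose $d\ge4$. Then $\sum k_i\le2j-4$. If some $k_i\ge j-1$, the others add up to at most $j-3$. An integration by parts lowers $k_i$ and leaves the others at most $j-2$. Repeating this, we reach terms of the form $\mathcal L$.

\smallskip
(ii) Suppose $d=2$, and calculate modulo terms with $d\ge4$. By the equations of Gauss, Codazzi and Ricci, $\nabla^kh$ may then be treated as symmetric in its $k+2$ tangential indices. Denote its components by $h_I$, where $I$ is a list of $k+2$ indices. After integration by parts $k_1=k_2=j-1$, so the term is the squared norm of an iterated trace of $\nabla^{j-1}h$. If two indices $a,b$ link the two factors, then
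\[
\int_M\ip{h_{abI}}{h_{abI'}}\,dv\equiv-\int_M\ip{h_{bI}}{h_{aabI'}}\,dv\equiv\int_M\ip{h_{bbI}}{h_{aaI'}}\,dv ,
\]
where repeated indices are summed. Thus the number of traces is immaterial, and every such term is equivalent to $\int_M|\nabla^{j-1}H|^2dv$.

\smallskip
(iii) To find the coefficients, take a closed submanifold containing a flat disc. Replace the disc by the graph of $\e f$, where $f$ is real valued with compact support in the disc. In the coordinates $u,u'$ of the disc, the coefficient of $\e^2$ in the integrand of $B_M(z)$ or $B_{M,\nu}(z)$ is
\[
\frac z2\,|u-u'|^{z-2}\bigl(f(u)-f(u')\bigr)^2+|u-u'|^z\,\mu(u,u'),
\]
where $\mu=\frac12\bigl(|\nabla f(u)|^2+|\nabla f(u')|^2\bigr)$ or $\mu=\ip{\nabla f(u)}{\nabla f(u')}$ respectively.

By \eqref{res_formula}, taking residues commutes with differentiation in $\e$. By \eqref{Pizzetti}, the residue of $\int|u-u'|^z\varphi(u')\,du'$ at $-m-2k$ is $c_k\Delta^k\varphi(u)$. At $z=-m-2j$ the first term therefore contributes
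\[
(m+2j)\,c_{j+1}\int f\Delta^{j+1}f\,du=\frac{c_j}{2j+2}\int f\Delta^{j+1}f\,du .
\]
The second term contributes $0$ in the unweighted case and $-c_j\int f\Delta^{j+1}f\,du$ in the $\nu$-weighted case. On the other hand, the coefficient of $\e^2$ in $\int_M|\nabla^{j-1}H|^2dv$ is $(-1)^{j+1}\int f\Delta^{j+1}f\,du$, while the terms with $d\ge4$ change by $O(\e^4)$. The coefficients follow.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item Conjecture 3.9 of {\rm\cite{OH}} holds, and the order $j+1$ cannot be lowered.
\item For every even $m$ there are closed hypersurfaces in $\RR^{m+1}$ with $\Res_M(-2m)\ne0$. Neither $\Res_M(-2m)$ nor $\Res_{M,\nu}(-2m)$ is an isotopy invariant.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The integrands in Theorem \ref{thm_leading} involve derivatives of order at most $j+1$. Now replace the disc in (iii) by the graphs of $k^{-j-1/2}f(u)\sin(ku_1)$, with $f\ne0$ and $k\to\infty$. These functions tend to $0$ in $C^j$, so $\mathcal L$ and $\mathcal L_\nu$ stay bounded, whereas $\int_M|\nabla^{j-1}H|^2dv$ tends to infinity. Both residues are thus unbounded along a $C^j$-convergent sequence.

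(2) The computation of the $\e^2$-coefficients of the residues in (iii) is valid for all $j\ge1$. For $j=m/2$ and $f\ne0$ both are nonzero.
\end{proof}

\subsection{Energies of odd dimensional spheres}\label{subsec_spheres}

It is conjectured in \cite{OH}, Subsection 6.2, that odd dimensional round spheres are determined by the value of $E_M(-2m)$. This is not so when $m\ge3$.

\begin{proposition}
Let $m\ge3$ be odd. Then $E_M(-2m)$ takes every real value on hypersurfaces of $\RR^{m+1}$ diffeomorphic to $S^2\times S^{m-2}$. In particular, round spheres are neither identified by this energy nor global minimizers or maximizers of it.
\end{proposition}

\begin{proof}
(i) Let $M_a=S^2\times aS^{m-2}\subset\RR^3\times\RR^{m-1}$. It lies in an $(m+1)$-sphere. By the \M invariance of the energy (\cite{OS2}), stereographic projection gives a hypersurface of $\RR^{m+1}$ with the same energy.

The squared distance from a point of $S^2$ pushes the area measure forward to $\pi\,dt$ on $[0,4]$. Hence, for a fixed $x'\in aS^{m-2}$,
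\[
B_{M_a}(z)=\frac{2\pi\,\mathrm{Vol}(M_a)}{z+2}\int_{aS^{m-2}}\Bigl[\bigl(4+|x'-y'|^2\bigr)^{z/2+1}-|x'-y'|^{z+2}\Bigr]dv(y').
\]
By the formula for the beta function of a sphere (\cite{FV}), the integral of the second term is an entire function times $\Gamma\bigl(\frac{z+m}2\bigr)/\Gamma\bigl(\frac z2+m-1\bigr)$. This vanishes at $z=-2m$ because $m$ is odd. Therefore
\[
E_{M_a}(-2m)=-\frac{\pi\,\mathrm{Vol}(M_a)}{m-1}\int_{aS^{m-2}}\bigl(4+|x'-y'|^2\bigr)^{1-m}dv(y'),
\]
which tends to $-\infty$ as $a\to\infty$.

\smallskip
(ii) Starting from this hypersurface, choose a smooth family of immersions $F_t$ that pushes a small disc until it meets another part. Let $t_1$ be the first time at which $F_t$ is not injective, say $F_{t_1}(x_1)=F_{t_1}(y_1)$ with $x_1\ne y_1$. Split the energy of $F_t$ by a cutoff with sufficiently small support around the diagonal.

The regularized part near the diagonal is continuous on $[0,t_1]$, by the proof of Lemma \ref{lem_reg}. The other part is continuous on $[0,t_1)$ and has a nonnegative integrand. Near $(x_1,y_1)$, the distance $|F_{t_1}(x)-F_{t_1}(y)|$ is at most a constant times the distance from $(x,y)$ to $(x_1,y_1)$, so its $(-2m)$-th power is not integrable. By Fatou's lemma the energy tends to $+\infty$ as $t\to t_1$ (cf. \cite{O2}). It thus takes every value in $[E_{M_a}(-2m),\infty)$, and (i) completes the proof.
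\end{proof}

\begin{thebibliography}{CKLTY}

\bibitem[B]{B} J.-L. Brylinski, {\em The beta function of a knot}, Internat. J. Math. 10 (1999), 415--423.

\bibitem[CGK]{CGK} J. S. Case, C. R. Graham and T.-M. Kuo, {\em Extrinsic GJMS operators for submanifolds}, arXiv:2306.11294.

\bibitem[CKLTY]{CKLTY} J. S. Case, A. Khaitan, Y.-J. Lin, A. J. Tyrrell and W. Yuan, {\em Local and global conformal invariants of submanifolds}, arXiv:2604.08372.

\bibitem[FG]{FG} C. Fefferman and C. R. Graham, {\em The Ambient Metric}, Ann. of Math. Stud. 178, Princeton Univ. Press, 2012; arXiv:0710.0919.

\bibitem[FHW]{FHW} M. H. Freedman, Z.-X. He and Z. Wang, {\em M\"obius energy of knots and unknots}, Ann. of Math. 139 (1994), 1--50.

\bibitem[FV]{FV} E. J. Fuller and M. K. Vemuri, {\em The Brylinski beta function of a surface}, Geom. Dedicata 179 (2015), 153--160.

\bibitem[GGSU]{GGSU} C. R. Graham, C. Guillarmou, P. Stefanov and G. Uhlmann, {\em X-ray transform and boundary rigidity for asymptotically hyperbolic manifolds}, Ann. Inst. Fourier 69 (2019); arXiv:1709.05053.

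\bibitem[GR]{GR} C. R. Graham and N. Reichert, {\em Higher-dimensional Willmore energies via minimal submanifold asymptotics}, Asian J. Math. 24 (2020); arXiv:1704.03852.

\bibitem[GW]{GW} C. R. Graham and E. Witten, {\em Conformal anomaly of submanifold observables in AdS/CFT correspondence}, Nuclear Phys. B 546 (1999), 52--64.

\bibitem[GZ]{GZ} C. R. Graham and M. Zworski, {\em Scattering matrix in conformal geometry}, Invent. Math. 152 (2003), 89--118.

\bibitem[HS]{HS} M. Henningson and K. Skenderis, {\em Weyl anomaly for Wilson surfaces}, J. High Energy Phys. 06 (1999), 012.

\bibitem[IN]{IN} A. Ishizeki and T. Nagasawa, {\em A decomposition theorem of the M\"obius energy I: Decomposition and M\"obius invariance}, Kodai Math. J. 37 (2014), 737--754.

\bibitem[KS]{KS} R. Kusner and J. M. Sullivan, {\em M\"obius energies for knots and links, surfaces and submanifolds}, in Geometric Topology, AMS/IP Stud. Adv. Math. 2.1, 1997, 570--604.

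\bibitem[LO]{LO} R. Langevin and J. O'Hara, {\em Conformally invariant energies of knots}, J. Inst. Math. Jussieu 4 (2005), 219--280.

\bibitem[O1]{O1} J. O'Hara, {\em Energy of a knot}, Topology 30 (1991), 241--247.

\bibitem[O2]{O2} J. O'Hara, {\em Self-repulsiveness of energies for closed submanifolds}, arXiv:2004.02351.

\bibitem[O3]{OH} J. O'Hara, {\em Residues of manifolds}, arXiv:2012.01713.

\bibitem[OS1]{OS1} J. O'Hara and G. Solanes, {\em M\"obius invariant energies and average linking with circles}, Tohoku Math. J. 67 (2015); arXiv:1010.3764.

\bibitem[OS2]{OS2} J. O'Hara and G. Solanes, {\em Regularized Riesz energies of submanifolds}, Math. Nachr. 291 (2018), and its erratum; arXiv:1512.07935.

\bibitem[PSW]{PSW} E. Parisini, K. Skenderis and B. Withers, {\em The ambient space formalism}, arXiv:2312.03820.

\end{thebibliography}

\end{document}
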